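# Effective Linear Dominance and Tate Resolutions over Exterior Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud and Schreyer showed that the linear part of a minimal free resolution over an exterior algebra is eventually exact. We estimate, for every Hilbert function, how late exactness can begin. The worst case is bounded, linear or doubly exponential, and in the last case our upper and lower bounds agree up to a constant in the top exponent. Doubly exponential delay already occurs for an ideal generated by one cubic.

For modules of constant rank in characteristic 0 we find the exact bound. We also find the exact bound, in terms of one term of the Tate resolution of a sheaf, for the place where that resolution becomes linear.

---

Let $V$ be a vector space of dimension $v\ge2$ over a field $K$, and set $W=V^*$, $E=\wedge V$ and $S=\operatorname{Sym}W$. This paper gives quantitative forms of two theorems of Eisenbud and Schreyer [2000] (see also Eisenbud–Fløystad–Schreyer [2003]):

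* *Linear dominance* (their Theorem 3.1). In the minimal free resolution of a finitely generated graded $E$-module $P$, erase all matrix entries of degree $>1$. The resulting complex has homology in only finitely many places. The last such place is the *linearity defect* $\operatorname{ld}P$ of Herzog and Iyengar [2005].
* *The terms of the Tate resolution* (their Theorem 4.1). For a coherent sheaf $\mathcal F$ on $\mathbf P^n=\mathbf P(W)$ they are $T^e=\bigoplus_j\operatorname{Hom}_K(E,H^j(\mathcal F(e-j)))$. Thus only $H^0$ occurs in $T^e$ for $e\geq\operatorname{reg}\mathcal F$, and the resolution is linear from there on.

Herzog and Römer bounded $\operatorname{ld}E/J$ linearly in $v$ for monomial ideals $J$, and Eisenbud and Schreyer asked for further bounds of this kind. Okazaki and Yanagawa [2007] found the best bound in the monomial case. For arbitrary modules Yanagawa [2007] proved $\operatorname{ld}P\le c^{v!}2^{(v-1)!}$, where $c=\max_i\dim P_i$, and noted that computed examples lie far below this.

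Our main result gives upper and lower bounds for every Hilbert function. Let $\lambda(v;a,b)$ be the largest linearity defect of a module $P_0\oplus P_1$ with $\dim P_0=a$ and $\dim P_1=b$, where $V$ has degree 1.

**Theorem A.** *There is an absolute constant $\epsilon>0$ such that the following hold over every field. Put $m=\min(a,b)$ and $\nu=\min(v,mb)$.*

*a) If $\dim P_i=p_i$ for all $i$, then $\operatorname{ld}P\le\max\{1,\max_i\lambda(v;p_i,p_{i+1})\}$. The value $\max_i\lambda(v;p_i,p_{i+1})$ is attained by a module with this Hilbert function.*

*b) If $m\le1$ then $\lambda(v;a,b)\le1$. If $m=2$ then $\lambda(v;a,b)\le\max\{2,\min(v,b)-2\}$, with equality when $\min(v,b)\ge4$.*

*c) If $m\ge3$ then*
$$m^{\epsilon2^{\epsilon\nu}}\ \le\ \lambda(v;a,b)\ \le\ (m+1)^{2^{\nu-2}}.$$

In particular the linearity defect is bounded in terms of the length $\ell$ of the module alone. Its maximum over all exterior algebras is $2^{2^{\Theta(\ell^2)}}$.

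For ideals Theorem A gives $\operatorname{ld}E/J\le2^{v2^{v-2}}$. McCullough [2013] showed that the regularity of $E/J$ cannot be bounded by the number and degrees of the generators of $J$. For the linearity defect, fixing these data does not even prevent doubly exponential growth:

**Theorem B.** *There is an absolute constant $\epsilon>0$ such that, over every field and for all large $v$, some ideal $J\subset E$ generated by one cubic has $\operatorname{ld}E/J\ge2^{2^{\epsilon v}}$. The same holds for some ideal generated by ten quadrics.*

In two geometric situations the bounds are linear, and we can give them exactly. The first uses only the term $T^0$ of the Tate resolution.

**Theorem C.** *Let $\mathcal F$ be a coherent sheaf on $\mathbf P^n$, $n\ge1$, and set*
$$h_j=\dim H^j(\mathcal F(-j)),\qquad \gamma=\sum_{j=1}^n\binom{n-1}{j-1}h_j .$$
*If $\operatorname{char}K=0$ or $\operatorname{char}K\ge n-1$, then $\operatorname{reg}\mathcal F\le\gamma$. In every characteristic, $\operatorname{reg}\mathcal F\le\gamma+\lfloor(n-2)^2/4\rfloor$.*

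*Conversely, over an infinite field, any $h_1,\dots,h_n\ge0$ occur for a vector bundle of regularity at least $\gamma-n+1$, and at least $\gamma$ if $h_1>0$.*

Brodmann, Matteotti and Minh [2000] bounded the regularity by a polynomial in the $h_j$ whose degree is exponential in $n$. Rathmann [2020] used the Beilinson spectral sequence and an observation of Lazarsfeld [1987] to obtain linear bounds under additional vanishing hypotheses. Our proof uses the same observation.

We say that $P$ has *constant rank* if, for each $i$, all nonzero $x\in V\otimes\overline K$ act on $P_i\otimes\overline K$ with the same rank $\rho_i$.

**Theorem D.** *If $\operatorname{char}K=0$ and $P$ has constant rank, then $\operatorname{ld}P\le\max_i\rho_i$. Equality occurs for every $v\ge 2$ and every value of $\max_i\rho_i$.*

We do not determine the best constants in the top exponents of Theorems A and B, or the least number of quadrics in Theorem B. In Theorem C we do not know whether the correction in small characteristic is needed, nor the exact maximum when $h_1=0$.

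The doubly exponential upper bound in Theorem A comes from a standard induction. The lower bounds start from the ideals of Mayr and Meyer [1982], and the work lies in fitting them into a linear matrix of any prescribed shape. Sections 2 and 3 treat Theorem A, Section 4 treats Theorem B, and Section 5 treats Theorems C and D. The last section contains the examples that attain the exact bounds.

## 1 Notation and Background

Modules are finitely generated and graded. Both $V$ and $W$ have degree 1; Eisenbud and Schreyer give $V$ degree $-1$. We write $P^*=\operatorname{Hom}_K(P,K)$ and set $\operatorname{ld}0=0$. In proving upper bounds we may extend $K$.

The linearity defect of a direct sum is the maximum of those of the summands. It follows from the definition that if $0\to P'\to F\to P\to0$ is exact with $F$ free, then
$$\operatorname{ld}P'=\max(\operatorname{ld}P-1,0).\tag1$$

The Bernstein–Gel'fand–Gel'fand correspondence attaches to $P$ the complex
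$$\cdots\to S\otimes P_{i+1}^*\xrightarrow{\ \varphi_i\ }S\otimes P_i^*\to\cdots .$$
Here $\varphi_i$ is the matrix of linear forms whose value at $x\in V$ is the transpose of $x:P_i\to P_{i+1}$. Every linear matrix is $\varphi_0$ for some module $P_0\oplus P_1$. Let $X(P)$ be the total homology of this complex, graded by polynomial degree. Then
$$\operatorname{ld}P=\operatorname{reg}_SX(P)\qquad(P\neq0).\tag2$$
This follows from Theorem 3.7 b) and Proposition 2.3 a) of Eisenbud–Schreyer [2000]; see also Yanagawa [2007], Section 3.

For an $a\times b$ linear matrix $\varphi:S(-1)^b\to S^a$, let $r(\varphi)$ be the regularity of its cokernel, taken to be 0 if $a=0$. Let $Z(\varphi)\subset S^b$ be its kernel, graded by polynomial degree. Comparing resolutions gives
$$r(\varphi)=\max(0,\operatorname{reg}Z(\varphi)-1).\tag3$$
Adding zero rows, zero columns or unused variables does not change $r(\varphi)$.

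**Proposition 1.1** *Let $r=\max_ir(\varphi_i)$. Then $\operatorname{ld}P\le r+1$, with equality if $P=P_0\oplus P_1$ and $r>0$. If $P_i=0$ for $i<0$, then $\operatorname{ld}P\ge r(\varphi_0)$.*

*Proof.* The module $X(P)$ is the sum of the quotients $Z(\varphi_{i-1})/\operatorname{im}\varphi_i$. Numerator and denominator have regularity at most $r+1$, so the quotient does too. If $P=P_0\oplus P_1$ then $Z(\varphi_0)$ is a summand of $X(P)$. If $P_{-1}=0$ then $\operatorname{coker}\varphi_0$ is a summand. Now apply (2) and (3). ∎

This proves the inequality in Theorem A a). To attain $\lambda(v;p_i,p_{i+1})$, place an extremal module in degrees $i,i+1$ and add copies of $K$ in the other degrees.

We shall often adjoin new variables of degree 1 and introduce a second grading, by *weights* in $\mathbf Z^t$. The old variables always have weight 0, and the new ones have nonzero weights in $\mathbf N^t$. Weights are ordered componentwise, and $|w|$ is the sum of the components of $w$. The weight $w$ part $M^w$ of a module $M$ is a module over the old ring.

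**Lemma 1.2** *a) Let $M$ be a weighted module over $S[y_1,\dots,y_s]$. If $|w|-|w'|\le D$ whenever $w'\le w$ is the weight of a minimal generator of $M$, then $\operatorname{reg}M\ge\operatorname{reg}_SM^w-D$.*

*b) Let $P$ be a weighted module over $E\otimes\wedge(y_1,\dots,y_s)$. If $w$ is minimal among the weights of $P$, then $\operatorname{ld}P\ge\operatorname{ld}_EP^w$.*

*Proof.* a) If $G$ is the minimal free resolution of $M$, then $G^w$ is an $S$-free resolution of $M^w$. A basis of $G_i^w$ consists of the products $y^\alpha g$ of weight $w$, with $g$ a basis element of $G_i$. The weight of $g$ is at least that of some generator of $M$, so $|\alpha|\le D$. Hence $\deg y^\alpha g\le\operatorname{reg}M+i+D$.

b) Give $(P^{w'})^*$ weight $w'$, and give each polynomial variable the weight of the exterior variable dual to it. The differentials $\varphi_i$ then preserve weights. By minimality, $X(P)^w=X(P^w)$ and $X(P)$ has no weight smaller than $w$. Apply a) with $D=0$. ∎

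## 2 Upper Bounds

By (3), we may delete rows of $\varphi$ without changing $r(\varphi)$ as long as the rank is preserved. An $a\times b$ matrix may thus be replaced by one with $m=\min(a,b)$ rows. Its entries then involve at most $\nu=\min(v,mb)$ independent variables. A matrix with one row has $r=0$. By Proposition 1.1, the next two results give the remaining upper bounds of Theorem A.

The first uses the hyperplane section argument of Bayer–Mumford [1993], Caviglia–Sbarra [2005] and Chardin–Fall–Nagel [2008].

**Proposition 2.1** *If $\varphi$ has $m$ rows and involves $\nu\ge2$ variables, then $r(\varphi)+1\le(m+1)^{2^{\nu-2}}$.*

*Proof.* Let $M_k$ be the cokernel over $K[x_1,\dots,x_k]$ of the matrix $\varphi^{(k)}$ obtained by setting $x_{k+1}=\dots=x_\nu=0$. Choose general coordinates, so that each $N_k=(0:_{M_k}x_k)$ has finite length. Let $H_k$ be the largest finite length submodule of $M_k$. Put $L_k=\dim H_k$ and $s_k=1+\operatorname{reg}M_k$. Then $s_1=1$ and $L_1\le m$.

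Let $k\ge2$. Since $H_k/x_kH_k$ embeds in $H_{k-1}$, we have
$$\dim N_k=\dim H_k/x_kH_k\le L_{k-1}.$$
Computing $\operatorname{Tor}_1(M_k,K[x_1,\dots,x_{k-1}])$ in two ways shows that $N_k$ is a quotient of $Z(\varphi^{(k-1)})$. It is therefore generated in degrees $\le s_{k-1}$, and so vanishes in degrees $\ge s_{k-1}+L_{k-1}$.

Now $\operatorname{reg}M_k\le\max(\operatorname{reg}N_k,\operatorname{reg}M_{k-1})$ (Eisenbud [1995], Proposition 20.20), and $x_k^{s_k}$ annihilates $H_k$. Thus
$$s_k\le s_{k-1}+L_{k-1},\qquad L_k\le s_kL_{k-1}.$$
The largest solution of these inequalities has $s_2=m+1$ and $s_{k+1}=s_k(1+L_{k-1})\le s_k^2$. ∎

**Proposition 2.2** *If $\varphi$ is a $2\times b$ linear matrix, then $r(\varphi)\le\max\{1,\min(v,b)-3\}$.*

*Proof.* Take $K$ algebraically closed. Regard the two generators of $M=\operatorname{coker}\varphi$ as coordinates on $\mathbf P^1$, so that $\varphi$ defines a map $\mathcal O(-1)^b\to W\otimes\mathcal O$. Let $\mathcal K$ be its kernel, $\mathcal G$ its cokernel and $g$ its rank. Let $\mathcal E$ be $\mathcal G$ modulo torsion.

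The Koszul complex of this map, twisted by $\mathcal O(1)$, is
$$\cdots\to\mathcal O(-1)^{\binom b2}\otimes S(-2)\to\mathcal O^b\otimes S(-1)\to\mathcal O(1)\otimes S.$$
Write $\mathcal H_i$ for its homology. The last map induces $\varphi$ on global sections, and the three terms shown have no $H^1$. We obtain an exact sequence
$$0\to H^1(\mathcal H_1)\to M\to H^0(\mathcal O(1)\otimes\operatorname{Sym}\mathcal G)\to0.\tag4$$

We claim that the right hand module has regularity at most 1. It is an extension of $H^0(\mathcal O(1)\otimes\operatorname{Sym}\mathcal E)$ by the sections of the torsion of $\mathcal O(1)\otimes\operatorname{Sym}\mathcal G$.

Put $\mathcal N=\ker(W\otimes\mathcal O\to\mathcal E)$. Since $H^1(\mathcal O(1)\otimes\operatorname{Sym}\mathcal E)=0$, the first of these modules has a free resolution with $i$-th term
$$\bigoplus_{q=0,1}H^q(\mathcal O(1)\otimes\wedge^{i+q}\mathcal N)\otimes S(-i-q)$$
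(Weyman [2003], Theorem 5.1.2). So its regularity is at most 1.

At a point with local ring $R$ and uniformizer $\pi$, the stalk of $\operatorname{Sym}\mathcal G$ has the form $R[y_1,y_2,\dots,z_1,z_2,\dots]/(\pi^{l_i}z_i)$. Its torsion is the ideal $I$ generated by the $z_i$. The quotient $\pi^jI/\pi^{j+1}I$ is the ideal generated by the $z_i$ with $l_i>j$, in the polynomial ring over $K$ on these $z_i$ and the $y$'s. That ring is a quotient of $S$ by linear forms, so $\pi^jI/\pi^{j+1}I$ has regularity at most 1. This proves the claim.

Locally $\mathcal K$ is a summand of $\mathcal O(-1)^b$, and the Koszul complex on a complement is generically acyclic. Thus $\mathcal H_1$ modulo torsion is $\mathcal K(1)\otimes\operatorname{Sym}\mathcal E$, and
$$H^1(\mathcal H_1)_{j+1}=H^1(\mathcal K(1)\otimes\operatorname{Sym}^j\mathcal E).\tag5$$
Since $W$ generates $\mathcal E$, we can write $\mathcal E=\mathcal E^+\oplus(W'\otimes\mathcal O)$ with $W'\subset W$ and $\mathcal E^+$ a sum of positive line bundles. Then $H^1(\mathcal H_1)$ is free over $\operatorname{Sym}W'$ on the finite dimensional space $H^1(\mathcal K(1)\otimes\operatorname{Sym}\mathcal E^+)$. Regularity may be computed over this subring, by local cohomology, so it is the top degree of that space.

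If $\mathcal E^+=0$ or $\mathcal K=0$, this degree is at most 1. Otherwise $g\le\min(v,b)-1$ and $\deg\mathcal G\ge1$. The bundle $\mathcal K(1)\subset\mathcal O^b$ has degree $\deg\mathcal G-g$, so each of its summands $\mathcal O(-e)$ has $e\le\min(v,b)-2$. Finally, $H^1(\mathcal O(-e)\otimes\operatorname{Sym}^j\mathcal E^+)\ne0$ forces $j+1\le e-1$. ∎

The equality in Theorem A b) is shown in Example 6.1.

## 3 Changing the Shape of a Linear Matrix

We use the Mayr–Meyer ideals in the homogeneous form given by Bayer and Stillman [1988]. What we need is the following.

> There is an absolute constant $C_0$ such that, for all $k\ge1$ and $d\ge2$ and over every field, there is a homogeneous ideal in at most $C_0k$ variables with a minimal first syzygy of degree at least $d^{2^k}$. It is generated by at most $C_0k$ monomials and differences of two monomials, of degrees at most $C_0d$.

Call a linear matrix *sparse* if each column has at most two nonzero entries.

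**Lemma 3.1** *There is an absolute constant $C$ such that, for all $k\ge1$ and $d\ge2$, some sparse matrix $\varphi$ in at most $Ck$ variables, with at most $Ckd$ rows and columns, has $r(\varphi)\ge d^{2^k}$.*

*Proof.* Let $I\subset S$ be an ideal as above. Adjoin a variable $h$ of weight 1, and start with one generator $e$ of weight 0. For each generator $z_1\cdots z_l-z_1'\cdots z_l'$ of $I$, add generators $e_j,e_j'$ of weight $-j$ for $1\le j<l$. Put $e_0=e_0'=e$ and impose
$$he_j=z_je_{j-1},\qquad he_j'=z_j'e_{j-1}',\qquad z_le_{l-1}=z_l'e_{l-1}'.$$
For a monomial generator omit the primed terms.

The weight 0 part of this module is generated by the elements $h^je_j$ and $h^je'_j$. Eliminating those with $j>0$ leaves $S/I$. By Lemma 1.2 the regularity is at least $d^{2^k}-2-C_0d$. Increasing $k$ by a constant absorbs the loss. ∎

The next two proofs use an elementary elimination.

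$(*)$ *Suppose a module has a space of generators $A\oplus H$ and relations $\alpha(u)=\beta(u)$ for $u$ in a vector space $R$, where $\alpha:R\to W\otimes A$ and $\beta:R\to H$ are linear. Then it is the direct sum of a free module and the module with generators $A$ and relations $\alpha(\ker\beta)$.*

Indeed, the relations from a complement of $\ker\beta$ merely eliminate the generators in $\operatorname{im}\beta$. The same holds over $E$.

**Lemma 3.2** *If $\varphi$ is sparse with $b$ columns, there is a linear matrix $\varphi'$ with 7 rows and at most $6b$ columns, in $3b$ more variables, such that $r(\varphi')\ge r(\varphi)-3$.*

*Proof.* Write the columns as $z_je_j+z_j'e_j'$ for $0\le j<b$, where $z_j,z'_j\in W$ and $e_j,e_j'$ lie in the space $A$ of generators of $N=\operatorname{coker}\varphi$. After deleting zero rows we may assume that these vectors span $A$.

Adjoin variables $y_j,t_j,c_j$ for $0\le j<b$, of weights $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ respectively. Let $M$ have generators $u,u'$ of weight $(0,1,0)$ and $g_0,\dots,g_4$ of weight 0, with the following relations:

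1. a basis of the kernel of the $K$-linear map to $A$ given by $y_ju\mapsto e_j$ and $y_ju'\mapsto e_j'$;
2. $z_iu+z_i'u'=t_ig_0$ for $0\le i<b$;
3. $c_0g_0=c_0g_1$, $\ y_0g_1=y_0g_4$, and for $1\le j<b$,
$$y_jg_1=y_{j-1}g_2,\qquad t_jg_2=t_{j-1}g_3,\qquad c_{j-1}g_3=c_jg_1;$$
4. $t_0g_4=0$.

There are at most $6b$ of these. Consider the part of weight $(1,1,1)$. Modulo the relations of type 1, the generators $y_jc_ku$ and $y_jc_ku'$ span $\bigoplus_kc_kA$. Let $H$ be the span of the remaining generators $y_jt_ic_kg_l$ modulo the relations of types 3 and 4.

For each monomial multiple of weight $(1,1,1)$ of a relation of type 3, draw an arrow from its left side to its right side. Each $y_jt_ic_kg_l$ has at most one arrow entering and at most one leaving, and none enters if $l=0$. There are no cycles, because $k$ increases on each return to $g_1$. So the components are paths, and $H$ has a basis indexed by the paths that do not end in a multiple of $t_0g_4$.

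The monomials $y_jt_ic_kg_0$ begin distinct paths. If $k>0$ the path is a single point. If $k=0$ it passes through $y_{j-s}t_{i-s}c_sg_1$ for $0\le s\le\min(i,j)$, and it ends in a multiple of $t_0g_4$ exactly when $i=j$.

The remaining relations are
$$y_jc_k(z_iu+z_i'u')=y_jt_ic_kg_0.$$
Their right sides vanish in $H$ when $k=0$ and $i=j$, and the other right sides are linearly independent. By $(*)$, $M^{(1,1,1)}$ is the sum of $N(-2)$ and a free module. Apply Lemma 1.2 with $D=3$. ∎

**Lemma 3.3** *If $\varphi=(z_{sj})$ is an $a\times b$ linear matrix, there is a $3\times(ab+a-1)$ linear matrix $\varphi'$, in $a+(a-1)b$ more variables, such that $r(\varphi')\ge r(\varphi)-2$.*

*Proof.* Adjoin $t_1,\dots,t_a$ of weight $(1,0)$, and $y_{sj}$ of weight $(0,1)$ for $1\le s<a$ and $1\le j\le b$. Put $y_{0j}=y_{aj}=0$. Let $M$ have generators $\xi,\zeta$ of weight 0 and $u$ of weight $(0,1)$, with relations
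$$t_s\zeta=t_{s+1}\xi\quad(1\le s<a),\qquad z_{sj}u=y_{sj}\zeta-y_{s-1,j}\xi\quad(1\le s\le a,\ 1\le j\le b).\tag6$$

Identify $t_s$ with $\theta^{s-1}$, so that the span of the $t_s$ is the space of polynomials in $\theta$ of degree $<a$. Modulo the first group of relations, the span of the $t_s\xi$ and $t_s\zeta$ is the space of polynomials of degree $\le a$, with $\xi=1$ and $\zeta=\theta$.

In weight $(1,1)$ the second group gives the relations
$$\sum_{s,j}z_{sj}f_{sj}u=\sum_{s<a,\ j}y_{sj}(\theta f_{sj}-f_{s+1,j}),$$
where the $f_{sj}$ are arbitrary polynomials of degree $<a$. The right side vanishes exactly when $f_{sj}=\theta^{s-1}f_{1j}$ for all $s,j$. The bound on the degree of $f_{aj}$ then forces $f_{1j}$ to be constant.

By $(*)$, the relations left on the generators $t_su$ are $\sum_sz_{sj}t_su$. Thus $M^{(1,1)}$ is the sum of $(\operatorname{coker}\varphi)(-1)$ and a free module. Apply Lemma 1.2 with $D=2$. ∎

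Applying the three lemmas in order, with $d=2$, gives:

**Corollary 3.4** *There is an absolute integer $C_1$ such that, for every $k\ge1$, some $3\times C_1k$ linear matrix in $C_1k$ variables has $r\ge2^{2^k}-5$.* ∎

The last step trades columns for rows. The device of recovering many relations from one by passing to a socle comes from McCullough [2011].

**Lemma 3.5** *If $\varphi$ is a $3\times\mu q$ linear matrix, there is a $3(\mu+1)\times(6\mu+q)$ linear matrix $\varphi'$, in $\mu+1$ more variables, such that $r(\varphi')\ge r(\varphi)-\mu-1$.*

*Proof.* Write the columns as $f_{ij}(u_1,u_2,u_3)$, with $1\le i\le\mu$ and $1\le j\le q$. Adjoin variables $w_1,\dots,w_\mu,h$. Take generators $u_s,g_{is}$ for $1\le s\le3$, and relations
$$hg_{is}=w_iu_s,\qquad w_ig_{is}=0,\qquad\sum_if_{ij}(g_{i1},g_{i2},g_{i3})=0.$$

First give $h$ weight 1, the $g_{is}$ weight $-1$, and everything else weight 0. The weight 0 part is the $S[w_1,\dots,w_\mu]$-module with generators $u_s$ and relations $w_i^2u_s$ and $\sum_iw_if_{ij}(u_1,u_2,u_3)$.

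Now give each $w_i$ weight 1. The weight $\mu$ part of this second module is generated by the $w_1\cdots w_\mu u_s$, and its relations are exactly the $f_{ij}$. Apply Lemma 1.2 twice, with $D=1$ and $D=\mu$. ∎

*Proof of the lower bound in Theorem A c).* The $(m-1)\times m$ matrix with $x_1$ on the diagonal and $x_2$ just above it has kernel generated in degree $m-1$. Hence $\lambda\ge m-1\ge m^{1/2}$. By taking $\epsilon$ small, we may therefore assume that $\nu$ exceeds any given constant. By Proposition 1.1 it suffices to find a matrix with large $r$ that has at most $m$ rows, $b$ columns and $v$ variables.

If $m\ge\nu^2$, use Lemma 3.1 with $k=\lfloor\nu/C\rfloor$ and $d=\lfloor\sqrt m\rfloor$. The matrix fits because $Ck\le v$ and $Ckd\le m$. It has $r\ge m^{2^k/3}$.

If $m<\nu^2$, use Corollary 3.4 with $k=\lfloor\nu/(100C_1)\rfloor$, and put $N=C_1k\le\nu/100$. When $m<24$ we have $N\le b$, so this matrix fits. When $m\ge24$, add zero columns and apply Lemma 3.5 with $\mu=\min(\lfloor m/12\rfloor,N)$ and $q=\lceil N/\mu\rceil$. The result has $3(\mu+1)\le m$ rows and at most $2N+1\le v$ variables. Its number of columns is
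$$6\mu+q\le b/2+24N/m+1\le b.$$
In both cases $r\ge2^{2^k}-N-6$. For small $\epsilon$ and large $\nu$ this exceeds $(\nu^2)^{\epsilon2^{\epsilon\nu}}$, and hence $m^{\epsilon2^{\epsilon\nu}}$. ∎

## 4 Ideals with Few Generators

Over an exterior algebra, Lemma 1.2 only sees minimal weights. We therefore arrange for the module of interest to occur in maximal weight, and then dualize.

Since $E^*\cong E$ up to a shift, a matrix $\psi$ over $E$ whose entries all have the same degree satisfies
$$(\operatorname{coker}\psi)^*\cong\ker\psi^{T}\quad\text{up to a shift.}\tag7$$

**Lemma 4.1** *Let $Q$ be the cokernel of an $a\times b$ matrix $\psi$ of forms of degree $d\ge1$ in $E$. Let $E'=E\otimes\wedge(w_1,\dots,w_b)$, and let $J\subset E'$ be generated by the $a$ forms $\sum_j\psi_{ij}w_j$ of degree $d+1$. Then $\operatorname{ld}E'/J\ge\operatorname{ld}Q^*$.*

*Proof.* Give each $w_j$ weight 1. Then $J^0=0$ and $J^1\cong\operatorname{im}\psi^T$. By (1), Lemma 1.2 and (7),
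$$\operatorname{ld}E'/J\ \ge\ \operatorname{ld}J\ \ge\ \operatorname{ld}\operatorname{im}\psi^T\ \ge\ \operatorname{ld}\ker\psi^T=\operatorname{ld}Q^*.\qquad∎$$

**Lemma 4.2** *Let $N$ be the cokernel of an $a\times3$ linear matrix over $E$. Over an exterior algebra with at most $4a$ more variables there is a module $Q$, presented by a linear matrix with 10 rows and $O(a)$ columns, such that $\operatorname{ld}Q^*\ge\operatorname{ld}N^*$.*

*Proof.* For a vector space $U$ with basis $t_1,\dots,t_l$, let $G_U$ be the $\wedge U$-module with generators $g,g'$ and relations $t_ig'=t_{i+1}g$, where $t_{l+1}=0$. Its degree 1 part is $Ug\cong U$.

Its degree 2 part is zero. Indeed, $t_it_jg'=-t_jt_ig'$ gives $t_it_{j+1}g=t_{i+1}t_jg$, so $t_it_jg$ depends only on $i+j$. Moreover $t_it_ig=0$ and $t_it_{i+1}g=t_it_ig'=0$.

Now let $U$ and $Y$ be the spans of the variables $t_s$ and $y_{sj}$ of Lemma 3.3, with the same weights and with $b=3$. Using graded tensor products, form the $E\otimes\wedge U\otimes\wedge Y$-module
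$$E\otimes\bigl(G_U\ \oplus\ (G_U\otimes G_Y)\ \oplus\ (G_U\otimes G_Y)\bigr),$$
where $Y$ acts as zero on the first summand. It has ten generators and $O(a)$ linear relations. Give the generators of the first summand weight $(0,1)$ and the others weight 0. All weights of this module are then at most $(1,1)$.

Let $u,\xi,\zeta$ be the generators $g$, $g\otimes g$, $g\otimes g$ of the three summands, and let $Q$ be the quotient by the relations (6). Before we impose (6), the part of weight $(1,1)$ is $E$-free on $Uu\oplus UY\xi\oplus UY\zeta$. The computation of Lemma 3.3 therefore applies, up to an overall sign. It shows that $Q^{(1,1)}$ is the sum of $N(-1)$ and a free module. The dual of this part has minimal weight in $Q^*$, so Lemma 1.2 b) finishes the proof. ∎

*Proof of Theorem B.* Let $P_0\oplus P_1$ be the module given by the matrix $\varphi$ of Corollary 3.4, so $\dim P_0=3$. Let $\psi$ be the $3\times a$ linear matrix over $E$ whose columns are a basis of the kernel of $V\otimes P_0\to P_1$. Here $a\le3C_1k$.

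The matrix $\varphi_0$ attached to $\operatorname{coker}\psi$ has the same column span as $\varphi$. Hence $\operatorname{ld}\operatorname{coker}\psi\ge2^{2^k}-5$ by Proposition 1.1. Put $N=\operatorname{coker}\psi^T$. By (7) and (1),
$$\operatorname{ld}N^*=\operatorname{ld}\ker\psi\ge2^{2^k}-7.$$
Lemma 4.2 gives a module $Q=\operatorname{coker}\Psi$ over an exterior algebra $E_1$ on $O(k)$ variables, where $\Psi$ is linear of size $10\times O(k)$ and $\operatorname{ld}Q^*\ge2^{2^k}-7$. Applying Lemma 4.1 to $\Psi$ produces the ten quadrics, in $O(k)$ variables.

For the cubic we first turn $Q$ into a cyclic module by a square-zero extension, as Ullery [2013] does over polynomial rings. Let $E_2=E_1\otimes\wedge(u_1,\dots,u_{10})$, with each $u_i$ of weight 1. Let $I$ be generated by the $O(k)$ quadrics $u_iu_j$ and $\sum_i\Psi_{ij}u_i$. Then $E_2/I=E_1\oplus Q(-1)$, with $Q(-1)$ in maximal weight. So $\operatorname{ld}(E_2/I)^*\ge\operatorname{ld}Q^*$. Applying Lemma 4.1 to the row of generators of $I$ produces one cubic, again in $O(k)$ variables.

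By Lemma 1.2 b), adjoining unused variables does not decrease the linearity defect. The theorem follows for all large $v$. ∎

## 5 Tate Resolutions and Modules of Constant Rank

We use three standard facts about sheaves on $\mathbf P^n$. They hold in every characteristic (see Lazarsfeld [2004], Section 1.8).

* If $\cdots\to F_1\to F_0\to\mathcal G\to0$ is exact and $H^{q+k}(F_k)=0$ for all $k$, then $H^q(\mathcal G)=0$. In particular, $\mathcal G$ is $s$-regular if each $F_k$ is $(s+k)$-regular.
* An $s$-regular sheaf has a resolution whose $k$-th term is a sum of copies of $\mathcal O(-s-k)$.
* The tensor product of an $s$-regular and an $s'$-regular vector bundle is $(s+s')$-regular.

Let $B\otimes\mathcal O\to\mathcal Q$ be a surjection onto a vector bundle of rank $\rho$ and first Chern class $c$, with kernel $\mathcal K$. The Buchsbaum–Rim complex (Eisenbud [1995], Section A2.6) resolves $\mathcal K$ by the bundles
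$$F_k=\wedge^{\rho+1+k}B\otimes D^k(\mathcal Q^*)\otimes\mathcal O(-c),\qquad k\ge0,\tag8$$
where $D^k$ is the divided power.

Put $\delta=0$ if $\operatorname{char}K=0$ or $\operatorname{char}K\ge n-1$, and $\delta=\lfloor(n-2)^2/4\rfloor$ otherwise. In characteristic 0 the next statement is essentially the observation of Lazarsfeld [1987].

**Proposition 5.1** *If $\mathcal Q^*$ is 1-regular, then $\mathcal K$ is $(c+\delta)$-regular.*

*Proof.* By (8) it suffices to show that
$$H^{q+k}\bigl(D^k(\mathcal Q^*)(\delta-q)\bigr)=0\qquad\text{for }q\ge1,\ k\ge0,\ q+k\le n.$$
If $k!$ is invertible in $K$, this holds because $D^k(\mathcal Q^*)$ is a summand of the $k$-regular bundle $(\mathcal Q^*)^{\otimes k}$.

In general, take a resolution of $\mathcal Q^*$ whose $l$-th term is a sum of copies of $\mathcal O(-1-l)$. Following Dold and Puppe [1961], pass to the associated simplicial bundle and apply $D^k$ in each degree. Locally the augmentation is a homotopy equivalence, so we obtain a resolution of $D^k(\mathcal Q^*)$. Its $l$-th term is a sum of line bundles of degrees at least $-k(l+1)$.

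Line bundles have no intermediate cohomology, so only the term with $l=n-q-k$ matters. The desired vanishing holds if $\delta-q-k(l+1)\ge-n$, that is, if $\delta\ge(k-1)l$.

Since $(k-1)+l\le n-2$, we have $(k-1)l\le\lfloor(n-2)^2/4\rfloor$. If $\operatorname{char}K\ge n-1$ and $k!$ is not invertible, then $k=n-1$ and $l=0$, so $\delta=0$ suffices. ∎

*Proof of the upper bounds in Theorem C.* For $0\le i\le n$ put $\mathcal U_i=\Omega^i(i+1)$. This bundle is 0-regular. Since $\mathcal U_i^*(1)\cong\mathcal U_{n-i}$, its dual is 1-regular. Its first Chern class is $\binom ni-\binom{n-1}{i-1}=\binom{n-1}i$.

Take the Beilinson monad of $\mathcal F(-1)$ (Eisenbud–Schreyer [2000], Theorem 6.1) and twist it by $\mathcal O(1)$. This is a bounded complex with terms
$$\mathcal B^e=\bigoplus_jH^j(\mathcal F(e-1-j))\otimes\mathcal U_{j-e},$$
whose only homology is $\mathcal F$, in degree 0. In particular $c_1(\mathcal B^1)=\gamma$.

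Let $\mathcal Z$ and $\mathcal Q$ be the kernel and image of $\mathcal B^0\to\mathcal B^1$. The finite exact sequence
$$0\to\mathcal Q\to\mathcal B^1\to\mathcal B^2\to\cdots\to0$$
is locally split, whatever the singularities of $\mathcal F$. Thus $\mathcal Q$ is a vector bundle, and the dual sequence shows that $\mathcal Q^*$ is 1-regular. The quotient $\mathcal B^1/\mathcal Q$ is a globally generated bundle, so $c_1(\mathcal Q)\le\gamma$.

Since $\mathcal B^0$ is 0-regular, there is a surjection $B\otimes\mathcal O\to\mathcal B^0$ with 1-regular kernel $\mathcal M$. The kernel $\mathcal K$ of the composite $B\otimes\mathcal O\to\mathcal Q$ is $(\gamma+\delta)$-regular, by Proposition 5.1 if $\mathcal Q\neq0$ and trivially otherwise. The exact sequences
$$0\to\mathcal M\to\mathcal K\to\mathcal Z\to0,\qquad\cdots\to\mathcal B^{-2}\to\mathcal B^{-1}\to\mathcal Z\to\mathcal F\to0$$
now show that $\mathcal Z$, and then $\mathcal F$, are $(\gamma+\delta)$-regular. ∎

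**Remark 5.2** A finite linear projection preserves the cohomology of all twists. So in the upper bounds of Theorem C one may replace $n$ by the dimension of the support of $\mathcal F$, provided this is positive.

*Proof of the upper bound in Theorem D.* If all $\rho_i$ vanish, then $P$ is a sum of shifts of $K$ and $\operatorname{ld}P=0$. Otherwise, by (3) and Proposition 1.1, it suffices to show that $\operatorname{reg}Z(\varphi)\le\rho$ for an $a\times b$ matrix $\varphi$ of constant rank $\rho\ge1$.

Put $n=v-1$, and let $\mathcal K$ and $\mathcal Q$ be the kernel and image of $\varphi:\mathcal O^b\to\mathcal O(1)^a$ on $\mathbf P^n$. As $\mathcal Q$ is a subbundle, $\mathcal E=\mathcal Q^*(1)$ is globally generated. The term $F_k$ of (8) is a sum of copies of
$$\operatorname{Sym}^k\mathcal E\otimes\det\mathcal E\otimes\mathcal O(-\rho-k).$$

Griffiths' vanishing theorem (Lazarsfeld [2004], Section 7.3) says that $H^q(\omega\otimes\operatorname{Sym}^k\mathcal E\otimes\det\mathcal E\otimes L)=0$ for $q>0$, when $\mathcal E$ is globally generated and $L$ is ample. Hence $\operatorname{Sym}^k\mathcal E\otimes\det\mathcal E$ is 0-regular, and $F_k$ is $(\rho+k)$-regular. So $\mathcal K$ is $\rho$-regular. Since $Z(\varphi)=\bigoplus_tH^0(\mathcal K(t))$, we are done. ∎

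## 6 Examples

**Example 6.1** (Equality in Theorem A b).) Let $k=\min(v,b)-2\ge2$. In the variables $x_1,\dots,x_k,y_1,y_2$, take two generators $\xi,\zeta$ and the $k+2$ relations
$$x_1\xi,\qquad x_i\zeta-x_{i+1}\xi\ \ (1\le i<k),\qquad x_k\zeta,\qquad y_1\zeta-y_2\xi.$$
In the notation of Proposition 2.2 we have $\mathcal G=\mathcal E=\mathcal O(1)$ and $\mathcal K(1)=\mathcal O(-k)$. By (4) and (5), the cokernel has a finite length submodule of top degree $k-1$. Thus $r\ge k-1$, and Proposition 1.1 gives $\lambda(v;2,b)\ge k$.

**Example 6.2** (Equality in Theorem D.) Take the $\rho\times(\rho+v-1)$ matrix whose rows are the successive shifts of $(x_1,\dots,x_v,0,\dots,0)$. It has rank $\rho$ at every nonzero point. Its cokernel is resolved by the Buchsbaum–Rim complex, so its kernel is generated in degree $\rho$. By (2), the corresponding module has linearity defect at least $\rho$.

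**Example 6.3** (The converse in Theorem C.) Let $K$ be infinite. If all $h_j$ vanish, take $\mathcal O$. Otherwise put
$$\mathcal Q=\bigoplus_{j=1}^n\mathcal U_{j-1}^{\oplus h_j},$$
and let $\rho$ be its rank. This bundle is globally generated and has first Chern class $\gamma$.

For $\rho+n$ sections, failing to generate a given fiber is a condition of codimension $n+1$. So a general map $\mathcal O^{\rho+n}\to\mathcal Q$ is surjective, and its kernel $\mathcal K$ is a bundle of rank $n$.

For $0\le s\le n$, the group $H^q(\Omega^i(i-s))$ is $K$ if $q=i=s$ and is zero otherwise. Therefore
$$H^j(\mathcal K(-j))\cong H^{j-1}(\mathcal Q(-j))\cong K^{h_j}\qquad(1\le j\le n).$$

Suppose first that $\operatorname{char}K=0$. The resolution (8) has the form
$$0\to F_{n-1}\to\cdots\to F_0\to\mathcal K\to0.$$
By Serre duality, $H^k(F_k(\gamma-n))$ is dual to a sum of copies of $H^{n-k}((\operatorname{Sym}^k\mathcal Q)(-1))$. This vanishes for $k\le n-1$, because $\operatorname{Sym}^k\mathcal Q$ is 0-regular. So $\mathcal K(\gamma-n)$ has no sections, and $\operatorname{reg}\mathcal K\ge\gamma-n+1$.

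Each $F_k$ is $(\gamma+k)$-regular, so $H^{k+2}(F_k(\gamma-2))=0$. The connecting homomorphisms therefore give a surjection
$$H^1(\mathcal K(\gamma-2))\longrightarrow H^n(F_{n-1}(\gamma-2))=H^n\bigl((\operatorname{Sym}^{n-1}\mathcal Q^*)(-2)\bigr).$$
If $h_1>0$, then $\mathcal O(-1)$ is a summand of $\mathcal Q^*$, so the target contains $H^n(\mathcal O(-n-1))\neq0$. Hence $\operatorname{reg}\mathcal K\ge\gamma$.

In positive characteristic, lift the sections defining $\mathcal O^{\rho+n}\to\mathcal Q$ to a discrete valuation ring of characteristic 0 with residue field $K$. This is possible because $\mathcal Q$ is defined over $\mathbf Z$ and has no higher cohomology. The lifted map is still surjective, since projective space is proper. The two lower bounds then pass from the generic fiber to $\mathcal K$ by semicontinuity.
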